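\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\vb}{\overline{v}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cM}{\mathcal{M}}

\title{Absence of dimension-5 proton decay to all orders in a supersymmetric SO(10) model with 10+120+$\overline{\textbf{126}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We construct a supersymmetric SO(10) model with Yukawa couplings to $\mathbf{10}+\mathbf{120}+\overline{\mathbf{126}}$ in which the dimension-5 operators for proton decay and the $\mu$ term vanish exactly.
No fine-tuning is used, and both zeros survive when all allowed operators of any dimension are added to the superpotential.
The only extra symmetry is one anomalous U(1). Every dangerous operator has a charge which no product of VEVs can cancel.
The renormalizable terms alone give mass to all fields beyond the MSSM.
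The contents of the light doublets are arbitrary, so that $\tan\beta$ is free.
The seesaw VEV can be small while all heavy states with Standard Model charges stay at the GUT scale.}
\keywords{SO(10), proton decay, doublet-triplet splitting, supersymmetry}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Supersymmetric (SUSY) SO(10) models with renormalizable Yukawa couplings \cite{ckn,am} give a compact description of fermion masses in a Grand Unified Theory (GUT). Higgs multiplets in $\mathbf{10}$, $\mathbf{120}$ and $\overline{\mathbf{126}}$ fit the quark and lepton data \cite{jp,dr}. The vacuum expectation value (VEV) of the $\overline{\mathbf{126}}$ drives the seesaw mechanism and leaves R-parity unbroken. The difficulties of these models lie in the Higgs sector. One pair of doublets must be light, while the color triplets must not generate large dimension-5 operators for proton decay \cite{weinberg,sy}.

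Li and Zhang \cite{lz}, following \cite{dlz}, gave the triplet mass matrix a double-seesaw texture. This lowers the amplitudes by $M_I/M_G\sim10^{-2}$, where $M_I$ is the seesaw VEV and $M_G$ is the GUT scale. Their doublets are fine-tuned, and $\tan\beta$ has to be of order one. Chen and Zhang \cite{cz1,cz2} removed the tuning with the Dimopoulos-Wilczek mechanism \cite{dw} and forbade the exchange of the $\mathbf{10}$. The exchanges of $\mathbf{120}$ and $\overline{\mathbf{126}}$ remained at the $10^{-2}$ level, which was not enough for the fit with $\mathbf{120}$ examined in \cite{cz3}. A Peccei-Quinn symmetry gives a stronger suppression \cite{bfks}, but it needs fine-tunings and a second pair of doublets at an intermediate scale. Other proposals rely on special Yukawa textures \cite{dmm,hmy}. For other Yukawa sectors, it is known how to remove the triplet exchange with a restricted set of operators \cite{bb1,bb2}, how to keep Planck scale corrections small \cite{bt}, and how to keep the doublets massless to all orders with the dimension-5 operators still present \cite{maekawa,bpt}.

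Models with $\mathbf{126}$ have a further difficulty. Their gauge coupling becomes strong just above $M_G$, within a factor of two at one loop for the fields of \cite{lz}. Operators suppressed by a cutoff $\Lambda$ are then not small, and a zero found at the renormalizable level need not survive. For example, the U(1) of \cite{lz} allows $\psi^4A'^4/\Lambda^5$, with $\psi$ the matter fields and $A'$ an adjoint. In \cite{cz2} the $\mathbf{210}$ is neutral, so the adjoint in the Dimopoulos-Wilczek coupling can be replaced by the singlet $\mathbf{45}\cdot\mathbf{210}\cdot\mathbf{210}/\Lambda^2$, which makes the doublets massive.

In the present work we give a model which is free of this sensitivity. Its symmetry is SO(10)$\times$U(1), as in \cite{lz}, and its superpotential contains every invariant operator. We show that for generic couplings, meaning outside a proper algebraic subset, it has a SUSY vacuum with the Standard Model (SM) gauge group, unbroken R-parity and the following properties.
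\begin{enumerate}
\item The coefficients of the $LLLL$ and $RRRR$ operators are exactly zero.
\item The massless fields are those of the Minimal SUSY SM (MSSM), with one pair of doublets.
\item The light doublets couple to matter only through the three renormalizable Yukawa couplings, and their components in $\mathbf{10}$, $\mathbf{120}$ and $\overline{\mathbf{126}}$ are free parameters.
\item When the seesaw VEV is made small, only SM singlets become light.
\end{enumerate}
These properties also hold if all non-renormalizable terms are switched off. We know of no earlier model with this Yukawa sector in which the two zeros hold to all orders. We work in perturbation theory with unbroken SUSY, and we do not remove the Landau pole itself.

Section \ref{general} explains the mechanism. The model and its vacuum are given in Section \ref{model}. We treat proton decay in Section \ref{proton}, the weak doublets in Section \ref{doublets} and the remaining states in Section \ref{spectrum}. Section \ref{summary} is a summary.

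\section{General consideration on eliminating dimension-5 operators}\label{general}

Split the vector of SO(10) as $\mathbf{10}=\mathbf{6}+\mathbf{4}$ under SO(6)$\times$SO(4). Let $J_6$ and $J_4$ be the real antisymmetric matrices along $B-L$ and $I_{3R}$, normalized by
\begin{equation}
J_6^2=-P_6,\qquad J_4^2=-P_4,\qquad J_6J_4=0,
\end{equation}
where $P_6$ and $P_4$ are the two projectors. Take two adjoints with VEVs $B=bJ_6$ and $R=rJ_4$, and five $\mathbf{10}$s of which only $H_1$ couples to matter. Consider the chain
\begin{equation}\label{chain}
W=mH_1H_2+m'H_2H_3+H_3BH_4+H_4RH_5+\tfrac12m_5H_5^2 .
\end{equation}
Its last three terms are due to Babu and Barr \cite{bb1}. The first two form the filter of \cite{cz1}, and the whole chain appears in \cite{cz2}. Up to phases, the triplet and doublet mass matrices are
\begin{equation}
M_T=\begin{pmatrix}0&m&0&0&0\\ m&0&m'&0&0\\ 0&m'&0&b&0\\ 0&0&b&0&0\\ 0&0&0&0&m_5\end{pmatrix},\qquad
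M_D=\begin{pmatrix}0&m&0&0&0\\ m&0&m'&0&0\\ 0&m'&0&0&0\\ 0&0&0&0&r\\ 0&0&0&r&m_5\end{pmatrix}.
\end{equation}
All triplets are massive and $(M_T^{-1})_{11}=0$, while $M_D$ has the single zero mode $(m',0,-m,0,0)$.

We will replace $H_1$ by the whole Yukawa set $\Phi_1=(H_1,D_1,\Db_1)$ in $\mathbf{10}+\mathbf{120}+\overline{\mathbf{126}}$, and $H_2$ by the conjugate set $\Phi_2=(H_2,D_2,\Delta_2)$. The mass $m$ then becomes a matrix. In \cite{lz,cz2} a term $\Phi_2\Phi_2$ generates the seesaw VEV, and the same term generates proton decay. Here it will be absent, and the seesaw VEV will have a separate origin.

The main task is to keep all the zeros, and the directions of $B$ and $R$, in the presence of arbitrary operators. Suppose that the VEVs carry negative U(1) charges, and let $\Gamma$ be the set of all sums of their absolute values. An operator of charge $Q$ can be completed to an invariant by inserting VEVs only if $Q\in\Gamma$. Operators with $Q<0$ are thus absent. This is the holomorphic zero \cite{lns}, which Maekawa used for doublet-triplet splitting \cite{maekawa}. It is not sufficient for us. Since $\psi\psi\Phi_1$ is neutral, $\Phi_1\Phi_1$ and $\psi^4$ have opposite charges, and they cannot both be negative.

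However, $\Gamma$ can also have gaps at positive values. If it is generated by $11,12,13,14,15$, then
\begin{equation}\label{gamma}
\Gamma=\{0\}\cup\{11,\dots,15\}\cup\{22,\dots,30\}\cup\{33,34,\dots\}.
\end{equation}
An operator with charge $1,\dots,10$ or $16,\dots,21$ is forbidden to all orders. An operator with charge $11,\dots,15$ takes exactly one VEV, so it has no higher-order corrections. We will place every term of (\ref{chain}) except the last in the window $11,\dots,15$, and every unwanted term outside $\Gamma$.

\section{The model and its SUSY vacuum}\label{model}

The fields are listed in Table \ref{fields}. The first group gets VEVs. The second group consists of driving fields, whose own VEVs vanish and whose F-terms fix the VEVs of the first group, as in \cite{maekawa}. The field $Y$ is a general $10\times10$ matrix. The singlets are labeled by their charges,
\begin{equation}
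S_q:\ q=13,14,15,22,24,30,46,48;\qquad N_q:\ q=22,24,30,44,46,48,k .
\end{equation}
The integer $k$ only affects the size of the seesaw VEV. We take $k=60$, or alternatively $k=192$.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
with VEVs & $B$ & $R$ & $B',R'$ & $S_q$ & $\Db_1$ & $\Delta_1$\\
SO(10) & $\mathbf{45}$ & $\mathbf{45}$ & $\mathbf{45}$ & $\mathbf{1}$ & $\overline{\mathbf{126}}$ & $\mathbf{126}$\\
U(1) & $-11$ & $-12$ & $-13$ & $-q$ & $8$ & $-k-8$\\
\hline
driving & $Y$ & $Z$ & $X_1,X_2$ & $N_q$ & $\Delta_2$ & $\Db_2$\\
SO(10) & $\mathbf{1}+\mathbf{45}+\mathbf{54}$ & $\mathbf{54}$ & $\mathbf{45}$ & $\mathbf{1}$ & $\mathbf{126}$ & $\overline{\mathbf{126}}$\\
U(1) & $23$ & $24$ & $26$ & $q$ & $5$ & $k+21$\\
\hline
others & $\psi_{1,2,3}$ & $H_1,D_1$ & $H_2,D_2$ & $H_3$ & $H_4$ & $H_5$\\
SO(10) & $\mathbf{16}$ & $\mathbf{10},\mathbf{120}$ & $\mathbf{10},\mathbf{120}$ & $\mathbf{10}$ & $\mathbf{10}$ & $\mathbf{10}$\\
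U(1) & $-4$ & $8$ & $5$ & $10$ & $1$ & $11$\\
\hline
\end{tabular}
\caption{The fields of the model and their charges.}\label{fields}
\end{table}

As in \cite{lz}, we assume that the U(1) anomalies are cancelled by the Green-Schwarz mechanism \cite{gs}, and we treat the axion multiplet as a background. With the Dynkin indices $T=1,2,8,12,28,35$ for $\mathbf{10},\mathbf{16},\mathbf{45},\mathbf{54},\mathbf{120},\mathbf{126}$, the mixed anomaly is $\sum TQ=2057$. Its sign is the one for which the Fayet-Iliopoulos term $\xi$ \cite{dsw} gives VEVs to fields of negative charge. All Higgs fields are in tensor representations, so R-parity is automatic.

Let $\vb$ and $v$ be the SM singlets in $\Db_1$ and $\Delta_1$. They are the only VEVs which carry $B-L$. In an operator whose other fields have zero total $B-L$, they can therefore appear only through $\vb v$, which has charge $-k$. This gives the rule used throughout:
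\begin{quote}
An operator with $B-L=0$ and U(1) charge $Q$ is generated by inserting VEVs only if $Q$ belongs to the set $\Gamma$ in (\ref{gamma}). For $Q\le48$ the inserted VEVs do not include $v$ or $\vb$.
\end{quote}

To find a vacuum with the SM gauge group it is enough to consider the SM singlets. There are none in $\mathbf{10}$ or $\mathbf{120}$, and we set $\psi_i=0$, which R-parity allows. No invariant can be built from the VEVs alone, since its charge would be negative. Every term for the singlets thus contains a driving field. When the driving fields vanish, the F-terms of the first group vanish as well, and only the terms linear in the driving fields matter.

These terms follow from the decompositions
\begin{equation}
23=11+12,\qquad 24=11+13=12+12,\qquad 26=11+15=12+14=13+13 ,
\end{equation}
and from the charge $13$ of $\Delta_2\Db_1$ and $\Delta_1\Db_2$. To all orders they are
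\begin{eqnarray}\label{WV}
W_V&=&\Tr(YBR)+\Tr\, Z(\zeta_1BB'+\zeta_2BR'+R^2)\nonumber\\
&+&\Tr\, X_1(S_{15}B-S_{13}B'+\gamma_1[B',R'])+\Tr\, X_2(S_{14}R-S_{13}R'+\gamma_2[B',R'])\nonumber\\
&+&\Delta_2(m_1S_{13}+\eta_1B'+\eta_2R')\Db_1+\Delta_1(m_2S_{13}+\eta_3B'+\eta_4R')\Db_2+\sum_qN_qf_q .
\end{eqnarray}
Some couplings have been removed by rescaling $Z$ and the three parts of $Y$, and by linear redefinitions of $(X_1,X_2)$ and of $(B',R')$. With an independent coefficient understood for each term,
\begin{equation}\label{fq}
\begin{array}{ll}
f_{22}=M_{22}S_{22}+\Tr B^2,\qquad & f_{24}=M_{24}S_{24}+\Tr R^2+\Tr BB'+\Tr BR',\\[2pt]
f_{30}=M_{30}S_{30}+S_{15}^2, & f_{44}=S_{22}^2+S_{14}S_{30}+\cdots,\\[2pt]
f_{46}=M_{46}S_{46}+S_{22}S_{24}+\cdots,\qquad & f_{48}=M_{48}S_{48}+S_{24}^2+\cdots,\\[2pt]
f_k=\Db_1\Delta_1+g_k .&
\end{array}
\end{equation}
The dots are non-renormalizable terms. In $f_{44}$ they are $S_{22}\Tr B^2$, the quartic invariants of $B$, and $S_{14}S_{15}^2$. In $f_{46}$ and $f_{48}$ they do not contain $S_{46}$ or $S_{48}$. The polynomial $g_k$ does not contain $\Delta_1$ or $\Db_1$.

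We now solve the F-flatness conditions. Write the general SM-invariant VEVs as $B=bJ_6+\tilde bJ_4$ and $R=\tilde rJ_6+rJ_4$. The F-term of $Y$ is the matrix equation $BR=0$, or
\begin{equation}\label{FY}
b\tilde r=0,\qquad \tilde br=0 .
\end{equation}
On the branch $b,r\ne0$ it gives $\tilde b=\tilde r=0$. Both missing VEVs thus follow from one term, which has no corrections because $23$ has a unique decomposition. The weaker condition that two adjoints have a vanishing trace product occurs in \cite{cz2}.

Put $s=\langle S_{13}\rangle$. The F-terms of $X_1$, $X_2$ and $Z$ give $B'=b'J_6$ and $R'=r'J_4$, with
\begin{equation}\label{FX}
sb'=S_{15}b,\qquad sr'=S_{14}r,\qquad r^2=\zeta_1bb' .
\end{equation}
On a component of $\overline{\mathbf{126}}$, the generators $J_6$ and $J_4$ act as $\ell_6=-\frac32(B-L)$ and $\ell_4=2I_{3R}$, with a factor $i$ absorbed in the $\eta$s. The SM singlet has $(\ell_6,\ell_4)=(3,2)$. For $v,\vb\neq0$ the F-terms of $\Delta_2$ and $\Db_2$ are
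\begin{equation}\label{slide}
m_1s+3\eta_1b'+2\eta_2r'=0,\qquad m_2s+3\eta_3b'+2\eta_4r'=0 .
\end{equation}
These are sliding conditions of the type used in \cite{br,lz}. For $\eta_1\eta_4\ne\eta_2\eta_3$ they give $b'=\beta s$ and $r'=\rho s$, where $\beta$ and $\rho$ depend only on the couplings. Then (\ref{FX}) becomes
\begin{equation}\label{sol1}
S_{15}=\frac{\beta s^2}{b},\qquad S_{14}=\frac{\rho s^2}{r},\qquad r^2=\zeta_1\beta bs .
\end{equation}
The equations $f_{22}=f_{30}=0$ give $S_{22}\propto b^2$ and $S_{30}\propto S_{15}^2$. Including all its non-renormalizable terms, $f_{44}=0$ then takes the form
\begin{equation}\label{f44}
b^4=M_*S_{14}S_{15}^2 ,
\end{equation}
where the mass $M_*$ depends only on the couplings. Together with (\ref{sol1}) this gives
\begin{equation}\label{sol2}
b^{13}=\frac{M_*^2\rho^2\beta^3}{\zeta_1}\,s^{11},\qquad r=M_*\rho\beta^2\,\frac{s^6}{b^6} .
\end{equation}
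The remaining equations are linear in $S_{24}$, $S_{46}$, $S_{48}$ and $\vb v$, and fix them in turn.

Two complex quantities are left, $s$ and $\vb/v$. They label the orbits of the complexified U(1) and U(1)$_{B-L}$, and their moduli are fixed by the D-terms. For canonical kinetic terms these read
\begin{equation}
|v|=|\vb|,\qquad \xi=\sum_{\phi=B,R,B',R',S_q}|Q_\phi|\,\|\phi\|^2+k|v|^2 .
\end{equation}
The right-hand side of the second equation increases from $0$ to $\infty$ with $|s|$, so there is a solution for every $\xi>0$. We choose $\xi$ and the masses $M_q$ so that the adjoints and the $S_q$ have VEVs of order $M_G$.

The seesaw VEV is given by $|\vb|^2=|g_k|$, and it does not feed back into any other F-term. For $k=60$ the renormalizable part of $g_k$ is $\kappa_1S_{30}^2+\kappa_2S_{14}S_{46}$. The value $\vb\sim10^{-2}M_G$ then corresponds to $\kappa_{1,2}\sim10^{-4}$, which is radiatively stable. For $k=192$ every monomial in $g_k$ has at least four factors, since no factor has a charge below $-48$. In this case $\vb\sim M_G^2/\Lambda$, which is $10^{-2}M_G$ if these operators are suppressed by the Planck scale.

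\section{Absence of dimension-5 proton decay}\label{proton}

The $LLLL$ and $RRRR$ operators are
\begin{equation}\label{W5}
W_5=C_L^{ijkl}\,q_iq_jq_kl_l+C_R^{ijkl}\,u^c_id^c_ju^c_ke^c_l .
\end{equation}
They arise either directly from $\psi^4$, or from the exchange of a heavy chiral superfield between two matter bilinears. Both operators have $B-L=0$, and $\psi^4$ has charge $-16$. The direct contribution is therefore absent.

Pairing the four fields in (\ref{W5}) in all possible ways shows that the exchanged field is in
\begin{equation}\label{reps}
(3,1,-\tfrac13),\qquad(3,3,-\tfrac13),\qquad(3,1,-\tfrac43)
\end{equation}
of $SU(3)_C\times SU(2)_L\times U(1)_Y$, or in a conjugate. None of these occurs in $\mathbf{45}$ or $\mathbf{54}$. Under $SU(4)_C\times SU(2)_L\times SU(2)_R$ we have \cite{slansky}
\begin{eqnarray}\label{PS}
\mathbf{10}&=&(6,1,1)+(1,2,2),\nonumber\\
\mathbf{120}&=&(1,2,2)+(15,2,2)+(10,1,1)+(\overline{10},1,1)+(6,3,1)+(6,1,3),\nonumber\\
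\overline{\mathbf{126}}&=&(6,1,1)+(15,2,2)+(\overline{10},3,1)+(10,1,3).
\end{eqnarray}
The states (\ref{reps}) lie in a $6$ or a $10$ of $SU(4)_C$, so they all have $B-L=-\frac23$. Their mass terms and their couplings to the bilinears in (\ref{W5}) thus have $B-L=0$, and the rule of Section \ref{model} applies.

\begin{table}[t]
\centering
\begin{tabular}{|c|ccccc|c|}
\hline
 & $H_4$ & $\Phi_2$ & $\Phi_1$ & $H_3$ & $H_5$ & $\psi\psi$\\
\hline
$H_4$ & 2 & 6 & 9 & \textbf{11} & \textbf{12} & $-7$\\
$\Phi_2$ & & 10 & \textbf{13} & \textbf{15} & 16 & $-3$\\
$\Phi_1$ & & & 16 & 18 & 19 & \textbf{0}\\
$H_3$ & & & & 20 & 21 & 2\\
$H_5$ & & & & & \textbf{22} & 3\\
\hline
\end{tabular}
\caption{Charges of the mass terms and Yukawa terms. Only the entries in boldface belong to $\Gamma$.}\label{sums}
\end{table}

The relevant charges are collected in Table \ref{sums}. In addition, $\Delta_1$ has a negative total charge with every entry of the table and with itself, so it pairs only with $\Db_2$. To all orders, the mass terms and the couplings to matter are therefore
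\begin{eqnarray}\label{W2}
W&=&\Phi_2\cM\Phi_1+\lambda_3S_{15}H_2H_3+\lambda_4H_4BH_3+\lambda_5H_4RH_5+\tfrac12H_5m_5H_5\nonumber\\
&+&\Delta_1\cM'\Db_2+\Db_2(\cdots)+W_Y,\\
W_Y&=&\psi_i\psi_j\left(Y_{10}^{ij}H_1+Y_{120}^{ij}D_1+Y_{126}^{ij}\Db_1\right).\label{WY}
\end{eqnarray}
The matrices $\cM$ and $\cM'$ are linear in $s$, $b'$ and $r'$. The mass $m_5$ comes from $S_{22}$ and $B^2/\Lambda$. The term $\Db_2(\cdots)$ stands for arbitrary non-renormalizable couplings of $\Db_2$ to matter and to Higgs fields other than $\Delta_1$. Since $S_{15}$ is the only VEV of charge $-15$, the field $H_3$ does not couple to $D_2$ or $\Delta_2$. We show in Section \ref{spectrum} that $\cM$ and $\cM'$ are invertible on all SM non-singlets for generic couplings.

We integrate out the states (\ref{reps}) by solving their equations of motion in the presence of the matter sources. The VEV of $R$ vanishes on the triplets of a $\mathbf{10}$, and the VEV of $B$ is invertible on them. The fields $\Delta_1$, $H_4$ and $\Phi_2$ have no sources, and their equations give in turn
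\begin{eqnarray}
\partial W/\partial\Delta_1=0\quad&\Rightarrow&\quad\Db_2=0,\nonumber\\
\partial W/\partial H_4=0\quad&\Rightarrow&\quad H_3=0,\\
\partial W/\partial\Phi_2=0\quad&\Rightarrow&\quad\Phi_1=0 .\nonumber
\end{eqnarray}
The second step is not needed for the last two representations in (\ref{reps}), which do not occur in a $\mathbf{10}$. At its stationary point, a quadratic superpotential equals one half of its source term. Only $\Phi_1$ and $\Db_2$ have sources, and both vanish. Hence
\begin{equation}\label{zero}
C_L^{ijkl}=C_R^{ijkl}=0 .
\end{equation}
This holds for arbitrary Yukawa matrices and for any $\Lambda$ and $\vb$. The K\"ahler potential has not been used. Since the superpotential is not renormalized \cite{grs}, the result holds to all orders in perturbation theory.

\section{The weak doublets}\label{doublets}

There are no $(1,2,\pm\frac12)$ doublets in $\mathbf{45}$ or $\mathbf{54}$, and those in (\ref{PS}) all have $B-L=0$. Their mass terms are thus also given exactly by (\ref{W2}). Now $B$ vanishes on the $\mathbf{10}$s and $R$ is invertible.

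A zero mode is a solution of the equations of motion without sources. The equation of $\Delta_1$ gives $\Db_2=0$, and that of $\Phi_1$ then gives $\Phi_2=0$. The equation of $H_4$ gives $H_5=0$, and that of $H_5$ gives $H_4=0$. The equation of $H_3$ is then satisfied identically. Finally, the equations of $\Phi_2$ and $\Db_2$ determine $\Phi_1$ and $\Delta_1$ in terms of $H_3$. There is therefore exactly one massless $H_u$ and one massless $H_d$, and
\begin{equation}
\mu=0
\end{equation}
without fine-tuning. These doublets lie in $H_3$, $\Phi_1$ and $\Delta_1$, of which only $\Phi_1$ couples to matter. Their Yukawa superpotential is exactly (\ref{WY}).

We next find which contents of the doublets can occur. Let $\sigma=+1$ for $H_u$ and $\sigma=-1$ for $H_d$. Set the $H_3$ component to one, and let $x^\sigma=(x_1,x_2,x_3,x_4)^\sigma$ be the components in $H_1$, $D_1(1,2,2)$, $D_1(15,2,2)$ and $\Db_1$. They satisfy
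\begin{equation}\label{null}
\cM_\sigma x^\sigma=-(\lambda_3S_{15},0,0,0)^T,
\end{equation}
with
\begin{equation}\label{MD}
\cM_\sigma=\begin{pmatrix}
\mu_H+\sigma\nu_H&\sigma g_5&g_6&0\\
\sigma g_1&\mu_D+\sigma\nu_D&0&g_7\\
g_2&0&\mu_D+\sigma\nu_D&\sigma g_3+c'g_7\\
0&g_4&cg_4+\sigma g_8&\mu_\Delta+\sigma\nu_\Delta
\end{pmatrix}.
\end{equation}
The $\mu$s come from $S_{13}$. The entries with $\sigma$ come from $R'$, which acts on each bidoublet as $2I_{3R}$. The other $g$s come from $B'$. The numbers $c$ and $c'$ are Clebsch-Gordan coefficients whose values we will not need.

The pattern in (\ref{MD}) is easily checked with antisymmetric tensors. Between conjugate representations an adjoint acts as a generator, so $B'$ gives zero and $R'$ gives the $\nu$s. Between different representations the couplings are $\langle D,A\wedge H\rangle$ and $\langle\Delta,A\wedge D\rangle$, with $A=B'$ or $R'$. Let $\omega_6$ and $\omega_4$ be the two-forms of $J_6$ and $J_4$, and let $h$ be a doublet in the $\mathbf{10}$. The doublets in the $\mathbf{120}$ are $*_4h$ and $\omega_6\wedge h$. Those in $\mathbf{126}$ and $\overline{\mathbf{126}}$ are the two self-dual combinations of $\omega_6\wedge*_4h$ and $\omega_6\wedge\omega_6\wedge h$. The relations $\omega_4\wedge h\propto\sigma*_4h\ne0$ and $\omega_4\wedge*_4h=0$ then give (\ref{MD}).

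Each $\mu$, $\nu$ and $g$ multiplies a different coupling. They can all be varied at fixed VEVs, because (\ref{slide}) can be maintained by adjusting $\eta_1$, which does not enter (\ref{MD}). Take any generic $x^+$ and $x^-$. Set $g_5=g_6=g_7=g_8=0$, and keep $g_1$ and $g_4$ fixed and nonzero. Then (\ref{null}) is equivalent to
\begin{equation}\label{inverse}
\begin{array}{ll}
\mu_H+\sigma\nu_H=-\dfrac{\lambda_3S_{15}}{x_1^\sigma},\qquad&
\mu_D+\sigma\nu_D=-\dfrac{\sigma g_1x_1^\sigma}{x_2^\sigma},\\[12pt]
\mu_\Delta+\sigma\nu_\Delta=-\dfrac{g_4(x_2^\sigma+cx_3^\sigma)}{x_4^\sigma},\qquad&
g_2x_1^\sigma+\sigma g_3x_4^\sigma=\dfrac{\sigma g_1x_1^\sigma x_3^\sigma}{x_2^\sigma}.
\end{array}
\end{equation}
These eight linear equations determine the $\mu$s, the $\nu$s, $g_2$ and $g_3$, provided that $x_1^+x_4^-+x_1^-x_4^+\ne0$. On the solution,
\begin{equation}
\det\cM_\sigma=(\mu_H+\sigma\nu_H)(\mu_D+\sigma\nu_D)\,g_4\,(\sigma g_1+cg_2)\,\frac{x_1^\sigma}{x_4^\sigma} .
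\end{equation}
This does not vanish identically, since $g_2$ is linear and homogeneous in $x_3^\pm$. No second pair of doublets becomes massless, and every generic choice of the eight components is realized.

For canonical kinetic terms and a renormalizable superpotential, the normalized components are $\alpha^{u,d}=x^\pm/\sqrt{1+|x^\pm|^2}$. They range over a dense subset of two independent unit balls in $\mathbb{C}^4$. Up to fixed Clebsch-Gordan factors,
\begin{eqnarray}
Y_{u,d}&=&\alpha_1^{u,d}\,Y_{10}+(\alpha_2^{u,d}+\alpha_3^{u,d})\,Y_{120}+\alpha_4^{u,d}\,Y_{126},\nonumber\\
Y_{\nu,e}&=&\alpha_1^{u,d}\,Y_{10}+(\alpha_2^{u,d}-3\alpha_3^{u,d})\,Y_{120}-3\alpha_4^{u,d}\,Y_{126},\qquad M_R=\vb\,Y_{126}.
\end{eqnarray}
This is the general form fitted with the type-I seesaw in \cite{jp,dr}, and the Higgs sector puts no further relation on it. In particular $\alpha_1^d/\alpha_1^u$ is free. In \cite{lz} it is of order $M_I/M_G$, which is what forces $\tan\beta\sim1$.

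\section{The heavy spectrum}\label{spectrum}

It remains to show that no other field is massless. Only finitely many couplings enter the vacuum equations and the mass matrices. The vacua of Section \ref{model} can be parametrized rationally: we choose the VEVs subject to the first two relations in (\ref{FX}), and solve each other equation for one of its couplings. They thus form an irreducible variety, on which the appearance of an extra massless state is an algebraic condition. It is enough to find one point where this does not happen. Removing such a proper subset also leaves the set of doublet contents in Section \ref{doublets} dense.

We begin with the SM non-singlets in the limit $g_k\to0$, where $v=\vb=0$ and (\ref{slide}) is kept. The center of SO(10) then forbids any mixing between the fields in $\mathbf{10},\mathbf{120},\mathbf{126},\overline{\mathbf{126}}$ and those in $\mathbf{45},\mathbf{54}$.

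For the first set, $B-L$ is unbroken and (\ref{W2}) applies to all components. By (\ref{slide}), the eigenvalues of $\cM'$ are
\begin{equation}\label{eig}
\eta_3b'(\ell_6-3)+\eta_4r'(\ell_4-2).
\end{equation}
In the $\overline{\mathbf{126}}$ we have $\ell_6\le3$ and $\ell_4\le2$, with both equalities only for the SM singlet. If $\eta_3b'$ and $\eta_4r'$ are positive, (\ref{eig}) is nonzero on every other component. The same argument applies to the $\Delta_2\Db_1$ block of $\cM$. If the other adjoint couplings in $\cM$ are switched off, its $H$ and $D$ blocks are nonzero multiples of the identity. Thus $\cM$ and $\cM'$ are generically invertible on the non-singlets.

As in Section \ref{doublets}, a zero mode then has $\Db_2=\Phi_2=0$, and its components $\Phi_1$ and $\Delta_1$ are proportional to $H_3$. For the triplets, the equations of $H_4$, $H_3$ and $H_5$ give $H_3=H_4=H_5=0$. The only non-singlet zero modes in this set are $H_u$ and $H_d$.

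For the second set, let $\phi$ denote the fluctuations of $B,R,B',R'$, and let $\chi$ denote those of $Y,Z,X_1,X_2$. There is no $\phi\phi$ term, since its charge would be negative. The mass terms are
\begin{equation}\label{hess}
W=\chi^TK\phi+\tfrac12\chi^Tm\chi ,
\end{equation}
where $K$ is the Jacobian of the driving equations. We choose real couplings and VEVs in this sector, set $\zeta_2=\gamma_1=\gamma_2=0$, and drop the non-renormalizable terms. The matrix $m$ then comes from the allowed terms $S_{46}\Tr\, Y^TY$ and $S_{48}\Tr Z^2$, whose coefficients we take positive.

A zero mode satisfies $K^T\chi=0$ and $K\phi+m\chi=0$, and it can be taken real. These equations imply $\chi^Tm\chi=0$, so that $Y=Z=0$. The $B'$ and $R'$ components of $K^T\chi=0$ then give $X_1=X_2=0$. We are left with $K\phi=0$, which reads
\begin{eqnarray}
&&\delta B'=\frac{b'}{b}\,\delta B,\qquad \delta R'=\frac{r'}{r}\,\delta R,\qquad \delta B\,R+B\,\delta R=0,\label{lin1}\\
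&&\zeta_1\frac{b'}{b}\{B,\delta B\}+\{R,\delta R\}=0 .\label{lin2}
\end{eqnarray}
In blocks of size $6$ and $4$, the last equation in (\ref{lin1}) gives
\begin{equation}
\delta R_{66}=0,\qquad\delta B_{44}=0,\qquad r\,\delta B_{64}J_4+b\,J_6\,\delta R_{64}=0 .
\end{equation}
A gauge transformation with an off-diagonal generator $\Omega$ shifts $\delta B_{64}$ by $-bJ_6\Omega_{64}$. We use it to set $\delta B_{64}=0$, and then $\delta R_{64}=0$ as well. Equation (\ref{lin2}) now says that $\delta B$ anticommutes with $J_6$ and that $\delta R$ anticommutes with $J_4$. It follows that
\begin{equation}
\Omega=\frac{J_6\,\delta B}{2b}+\frac{J_4\,\delta R}{2r}
\end{equation}
is antisymmetric and satisfies $[\Omega,B]=\delta B$ and $[\Omega,R]=\delta R$. Every zero mode is therefore a gauge direction. These are the 32 Goldstone modes of SO(10)$\to SU(3)_C\times SU(2)_L\times U(1)_R\times U(1)_{B-L}$, and they are all eaten.

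Now turn on $v$ and $\vb$. The 32 Goldstone modes remain massless by gauge invariance, and $H_u$ and $H_d$ remain massless by Section \ref{doublets}. All other non-singlet masses are continuous in $v$ and $\vb$. For $\vb\ll M_G$ they stay close to the values just found, which are of order $M_G$ for couplings of order one. Only SM singlets, including the vector multiplet of one neutral gauge boson, can have masses of order $\vb$ or less. The one-loop running of the SM gauge couplings below $M_G$ is that of the MSSM. A low $B-L$ scale of this kind was obtained with a different Higgs sector in \cite{bbs}.

Finally we consider the SM singlets at $v,\vb\ne0$. Their mass terms again have the form (\ref{hess}), with 18 fields $\phi$ and 18 driving fields $\chi$. The two singlets in the $\mathbf{45}$ of $Y$ give vanishing rows of $K$, because the VEVs commute. We show that the other 16 rows are independent.

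Fix the two gauge directions by $\delta s=\delta v=0$. The linearized forms of (\ref{FY}) and of the $X_{1,2}$ equations remove the components of the four adjoints along the missing directions. Equation (\ref{slide}) gives $\delta b'=\delta r'=0$, and (\ref{FX}) gives
\begin{equation}
\frac{\delta S_{15}}{S_{15}}=-\frac{\delta b}{b},\qquad\frac{\delta S_{14}}{S_{14}}=-\frac{\delta r}{r}=-\frac{\delta b}{2b}.
\end{equation}
Then (\ref{f44}) gives $\frac{13}{2}\,\delta b/b=0$, and the other $f_q$ remove the remaining variations. Hence $K$ has rank 16, and its kernel consists of the two Goldstone modes. The condition $K^T\chi=0$ leaves only the two singlets in the $\mathbf{45}$ of $Y$, and these are massive through $S_{46}$. The right-handed neutrinos are massive for $\det Y_{126}\neq0$. This completes the proof of the four properties stated in the Introduction.

The result is consistent with the no-go theorems for R symmetries in four-dimensional GUTs \cite{frv,clrs}. The zeros are not due to an unbroken symmetry, since the U(1) is completely broken. The driving fields also have masses among themselves, and these lift the exotic states which those theorems would require.

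\section{Summary and conclusions}\label{summary}

We have presented a SUSY SO(10) model with the full renormalizable Yukawa sector, in which the dimension-5 operators for proton decay vanish and the doublets are massless without fine-tuning. Both results are exact in the cutoff. They follow from the gaps in the set (\ref{gamma}) and from the single constraint $BR=0$.

Compared with \cite{lz}, the factor $10^{-2}$ in the amplitudes is replaced by zero, the fine-tuning is removed, and $\tan\beta$ is no longer tied to the seesaw VEV. The symmetry group is the same, and the total Dynkin index is 287 instead of 302, although more singlets and adjoints are used. Compared with \cite{cz2}, the exchanges of $\mathbf{120}$ and $\overline{\mathbf{126}}$ are eliminated together with that of $\mathbf{10}$, and the splitting is stable against all higher operators. Unlike in \cite{bfks}, no doublet is needed at an intermediate scale.

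SUSY breaking lifts the two zeros, and we give only order-of-magnitude estimates of this effect. The allowed K\"ahler term $H_1^2S_{30}S_{14}^\dagger/\Lambda^2$ generates $\mu\sim m_{3/2}M_G^2/\Lambda^2$ by the Giudice-Masiero mechanism \cite{gm}. The coefficients $C_{L,R}$ are expected to be of order $m_{3/2}/M_G^2$ at most, which is the strength of a dimension-6 operator. Proton decay should then be dominated by gauge boson exchange.

Several questions are not addressed. The gauge coupling still becomes strong close to $M_G$. The threshold corrections and the higher K\"ahler terms may therefore be large. They cannot lift the zeros, but they can modify the unification of the couplings and the relations among the physical Yukawa couplings. We have not computed them, and we have not performed a new fit of fermion masses. We have also not studied non-perturbative terms in the superpotential, or why this vacuum is selected among the other SUSY vacua.

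\end{document}
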